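# A short proof of the Spiro–Verstraëte theorem on relative Turán numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spiro and Verstraëte determined, up to a factor $\Delta^{o(1)}$, the proportion of edges that can always be kept when an $r$-uniform hypergraph of maximum degree $\Delta$ is made $K_{s_1,\dots,s_r}$-free, provided the $s_i$ grow quickly enough. We give a short, self-contained proof that also removes the factor $\Delta^{o(1)}$, answering a question of theirs. The main step is to select in each edge a subset of maximum weighted degree. We also prove the required lower bounds for ordinary Turán numbers, using only linear algebra and Bertrand's postulate.

## 1. Introduction

An *$r$-graph* is an $r$-uniform hypergraph. For $r$-graphs $H$ and $F$, let $\operatorname{ex}(H,F)$ be the largest number of edges in an $F$-free subgraph of $H$. When $H$ is complete on $n$ vertices, this is the Turán number $\operatorname{ex}(n,F)$.

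Fix integers $r\ge2$ and $2\le s_1\le\dots\le s_r$. Let $K=K_{s_1,\dots,s_r}$ be the complete $r$-partite $r$-graph with classes of these sizes. Put
$$
a_k=s_1\cdots s_{k-1},\qquad b_k=a_2+\dots+a_k,\qquad \beta=1/b_r,
$$
where $a_1=1$ and $b_1=0$.

### Previous results

The main theorem of Spiro and Verstraëte [13, Theorem 1.2] has two parts.

1. For all sufficiently large $\Delta$, some $\Delta$-regular $r$-graph $H$ has $\operatorname{ex}(H,K)=O(\Delta^{-\beta})\,e(H)$.
2. There are functions $f_k$ such that, if $s_k\ge f_k(s_{k-1})$ for $2\le k\le r$, then every $r$-graph $H$ of maximum degree $\Delta$ has $\operatorname{ex}(H,K)\ge\Delta^{-\beta-o(1)}e(H)$.

For $r=2$, Perarnau and Reed [11], following Foucaud, Krivelevich and Perarnau [6], had proved the lower bound without the $o(1)$. For $r\ge3$, the proof in [13] loses a factor $(\log\Delta)^{r-2}$. Its authors remark that $\log\Delta$ can be improved to $\log\log\Delta$, and ask whether the error term can be removed. I know of no other proof of their theorem and no earlier answer to this question.

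The growth condition is used in [13] only to guarantee that
$$
\operatorname{ex}(n,K_{s_1,\dots,s_k})=\Omega\big(n^{k-1/a_k}\big)\qquad\text{for }2\le k\le r. \tag{T}
$$
Ma, Yuan and Zhang [9] proved this bound when $s_k$ is large in terms of $s_1,\dots,s_{k-1}$, using Bukh's random algebraic method [1]. Pohoata and Zakharov [12] proved it for $s_k>((k-1)(a_k-1))!$ by generalizing norm graphs [7]. Chen, Liu, Yang and Ye [2] lowered the threshold to $9^{(1+o(1))a_k}$ for fixed $k$. These proofs rely on algebraic geometry or commutative algebra.

### The result

**Theorem.**

**(a)** *If (T) holds, there is $c=c(s_1,\dots,s_r)>0$ such that, for every $\Delta\ge1$, every $r$-graph $H$ of maximum degree at most $\Delta$ satisfies*
$$\operatorname{ex}(H,K)\ge c\,\Delta^{-\beta}e(H).$$

**(b)** *For every integer $\Delta\ge1$ there is a $\Delta$-regular $r$-graph $H$ with*
$$\operatorname{ex}(H,K)\le4^{r-1}(s_1+\dots+s_r)\,\Delta^{-\beta}e(H).$$

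**(c)** *Condition (T) holds if $s_k>2^{ka_k^2}$ for $2\le k\le r$.*

Since $a_k\le s_{k-1}^{k-1}$, this proves both parts of the Spiro–Verstraëte theorem, with $f_k(t)=2^{kt^{2k-2}}+1$ and with no $o(1)$. Part (a) assumes only (T), so it applies to every tuple $(s_1,\dots,s_r)$ covered by the original proof, including those supplied by the better thresholds of [2, 12]. The separate results of [13] on random hosts and tight cycles are not treated here.

### What is new

* **The lower bound (Section 2).** The proof in [13] is an induction on $r$. At each level it separates hosts of low and high codegree, and handles the latter by a dyadic decomposition. We replace the induction, the case split and the decomposition by one maximization inside each edge. This also removes the logarithms.
* **The upper bound (Section 3).** The proof in [13] uses a recursively built host and a supersaturation lemma derived from a theorem of Erdős and Simonovits. Our host is defined by one formula, is exactly $\Delta$-regular for every $\Delta$, and needs no supersaturation.
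* **The Turán bound (Section 4).** Condition (T) is quoted in [13]. We prove it with one explicit polynomial and Gaussian elimination. The contribution here is the elementary proof; the threshold is weaker than those in [2, 12].

### Conventions

Write $[n]=\{1,\dots,n\}$ and put
$$N=\Delta^\beta\ge1,\qquad\text{so that}\qquad N^{b_r}=\Delta.$$
We identify the edges of an $r$-partite $r$-graph with tuples when convenient.

If a complete $r$-partite $r$-graph lies in an $r$-partite $r$-graph, then its classes lie in the $r$ different parts, in some order. Indeed, two vertices of the same class complete a common $(r-1)$-set to an edge, so they lie in the same part. Two vertices of different classes share an edge, so they lie in different parts.

## 2. The lower bound: proof of (a)

Assign the vertices of $H$ to $r$ parts at random and keep the edges that meet every part. In expectation this keeps a fraction $r!/r^r$ of the edges. We may therefore assume that $H$ is $r$-partite, with parts $V_1,\dots,V_r$.

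**Step 1: choose a core in each edge.** For a nonempty subset $S$ of an edge, let $d(S)$ be the number of edges of $H$ containing $S$. Define its weight by
$$w(S)=d(S)\,N^{b_{|S|}}.$$
A single vertex has weight at most $\Delta$, and a whole edge has weight exactly $\Delta$. So, among the nonempty subsets of an edge $e$, the maximum weight is attained by a set of at least two vertices. Fix one such set and call it the *core* of $e$.

By pigeonhole there is a set $I\subseteq[r]$, of size $k\ge2$, such that at least $2^{-r}e(H)$ edges have a core meeting exactly the parts $V_i$ with $i\in I$. Let $E$ be the set of these edges, and let $G$ be the $k$-graph formed by their distinct cores. We claim that
$$
\text{every $(k-1)$-set lies in at most $N^{a_k}$ edges of $G$.} \tag{1}
$$
Let $T$ be a $(k-1)$-set lying in some edge of $G$. Whenever $T\subset S\in G$, the choice of cores gives $w(S)\ge w(T)$, that is,
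$$d(S)\ge d(T)/N^{a_k}.$$
An edge of $H$ contains at most one edge of $G$, namely its intersection with $\bigcup_{i\in I}V_i$. Hence the numbers $d(S)$, for $T\subset S\in G$, sum to at most $d(T)$. This proves (1).

**Step 2: colour at random.** We apply the random colouring method of [6, 11, 13] to $G$. Let $n=\lceil2kN^{a_k}\rceil$. By (T), there is a $K_{s_1,\dots,s_k}$-free $k$-graph $J$ on $[n]$ with at least $\gamma n^{k-1/a_k}$ edges, where $\gamma>0$ depends only on $s_1,\dots,s_r$. (For bounded $n$, a single edge suffices.)

Choose $\chi:V(H)\to[n]$ uniformly at random. Call $S\in G$ *good* if

(i) $\chi(S)$ is an edge of $J$, and

(ii) $\chi(v')\ne\chi(v)$ whenever $v\in S$, $v'\notin S$ and $(S\setminus\{v\})\cup\{v'\}\in G$.

By (1), condition (ii) involves at most $kN^{a_k}\le n/2$ pairs $(v,v')$. Given the colours on $S$, each pair violates it with probability $1/n$. Since $n\le3rN^{a_k}$,
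$$
\Pr(S\text{ is good})\ \ge\ \frac12\cdot\frac{k!\,e(J)}{n^k}\ \ge\ \gamma n^{-1/a_k}\ \ge\ \frac{\gamma}{3rN}.
$$
Let $H'$ consist of the edges in $E$ whose core is good. For some choice of $\chi$,
$$e(H')\ge\frac{\gamma}{3r\,2^r}\cdot\frac{e(H)}{N}.$$

It remains to show that $H'$ is $K$-free. Suppose it contains a copy of $K$, with classes $U_i\subseteq V_i$. Every transversal of $(U_i)_{i\in I}$ extends to an edge of this copy. It is the core of that edge, so it is good.

Thus $\chi$ is injective on $\bigcup_{i\in I}U_i$: vertices in different classes get different colours by (i), and vertices in the same class get different colours by (ii). By (i), $J$ then contains a complete $k$-partite $k$-graph whose class sizes are $k$ of the terms $s_1,\dots,s_r$. Since $s_1,\dots,s_k$ are the smallest $k$ terms, $J$ contains $K_{s_1,\dots,s_k}$, a contradiction. ∎

## 3. The upper bound: proof of (b)

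We use the classical averaging argument of Kővári, Sós and Turán [8] and Erdős [5]. For equal $s_i$, a statement like the following appears in Conlon, Fox and Sudakov [3].

**Lemma 1.** *Let $r\ge1$, let $s_1,\dots,s_r$ be positive integers with sum $\sigma$, and let $x\ge1$ be real. Let $W_1,\dots,W_r$ be finite sets with $|W_i|\ge x^{a_i}$, where $a_i=s_1\cdots s_{i-1}$. Then every subset $A\subseteq W_1\times\dots\times W_r$ of density at least $\sigma/x$ contains a product $U_1\times\dots\times U_r$ with $|U_i|=s_i$.*

*Proof.* We use induction on $r$. For $r=1$ we have $|A|\ge s_1$, as required.

Let $r\ge2$ and write $s=s_1$. A density is at most $1$, so $|W_1|\ge x\ge\sigma>s$. For $y\in W_2\times\dots\times W_r$, let $\rho(y)$ be the proportion of $v\in W_1$ with $(v,y)\in A$.

Choose a uniformly random $s$-subset $U_1\subseteq W_1$, one element at a time. Whatever the earlier choices, the next element $v$ satisfies $(v,y)\in A$ with probability at least $\rho(y)-s/x$. Hence
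$$\Pr\big(U_1\times\{y\}\subseteq A\big)\ge\max\{\rho(y)-s/x,\,0\}^s.$$
The mean of $\rho$ is at least $\sigma/x$. By convexity, for some $U_1$ the set $\{y:U_1\times\{y\}\subseteq A\}$ has density at least
$$\Big(\frac{\sigma-s}{x}\Big)^s\ge\frac{\sigma-s}{x^s}.$$
Apply the induction hypothesis to this set, with the integers $s_2,\dots,s_r$ and with $x^s$ in place of $x$. ∎

**The host.** Put $L_i=\lceil N^{a_i}\rceil$ for $i\in[r]$, and $Q=2L_1L_r$. Since $L_2\cdots L_r\ge N^{b_r}=\Delta$, we can choose a set
$$Y\subseteq[L_2]\times\dots\times[L_r]\qquad\text{with }|Y|=\Delta.$$
The parts of $H$ are $r$ disjoint copies of $\mathbb Z/Q\mathbb Z$, and its edges are
$$(v,\ v+y_2,\ \dots,\ v+y_r),\qquad v\in\mathbb Z/Q\mathbb Z,\quad y=(y_2,\dots,y_r)\in Y.$$
Different pairs $(v,y)$ give different edges, and each vertex lies in exactly one edge for each $y\in Y$. So $H$ is $\Delta$-regular.

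Cut the first part into intervals $W_1=t+[L_1]$. Exactly $L_1\Delta$ edges meet each interval. Since $L_1\le L_i$, these edges all lie in the box $W_1\times\dots\times W_r$, where $W_i=t+[2L_i]$ for $i\ge2$. This box has $|W_i|\ge N^{a_i}$ for all $i$, and its size is
$$L_1\prod_{i=2}^r2L_i\ \le\ L_1\prod_{i=2}^r4N^{a_i}\ =\ 4^{r-1}L_1\Delta.$$
By Lemma 1 with $x=N$, a $K$-free subgraph of $H$ has density less than $(s_1+\dots+s_r)/N$ in the box. It therefore keeps at most a fraction $4^{r-1}(s_1+\dots+s_r)/N$ of the edges meeting $W_1$. Summing over the intervals proves (b). ∎

## 4. The Turán bound: proof of (c)

We borrow from Dvir and Lovett's construction of subspace evasive sets [4] the idea of using powers with distinct exponents, row reducing, and counting monomials. Evasive sets have also been used to build graphs without large complete bipartite subgraphs; see [10]. The following count is standard (compare [4, Section 2]).

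**Lemma 2.** *Let $d_1,\dots,d_a$ be positive integers, and let $g_1,\dots,g_a\in\mathbb F_p[z_1,\dots,z_a]$ have total degrees $\deg g_h<d_h$. Then the system $z_h^{d_h}=g_h(z)$, $h\in[a]$, has at most $d_1\cdots d_a$ solutions in $\mathbb F_p^a$.*

*Proof.* Let $Z$ be the solution set. The functions $Z\to\mathbb F_p$ form a vector space of dimension $|Z|$, and each is given by a polynomial. In any monomial, replacing a factor $z_h^{d_h}$ by $g_h$ lowers the total degree and preserves the values on $Z$. So the space is spanned by the $d_1\cdots d_a$ monomials in which every $z_h$ has exponent less than $d_h$. ∎

**The construction.** Fix $k$ with $2\le k\le r$, and write $a=a_k$. Let $M_1,\dots,M_m$ be all the monomials of degree less than $a$ in $(k-1)a$ variables. Then $m=\binom{ka-1}{a-1}$, so $a+m\le2^{ka}$.

Let $p>m$ be a prime. For $j\in[m]$, define a linear form on $\mathbb F_p^a$ by
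$$\ell_j(y)=y_1+jy_2+\dots+j^{a-1}y_a.$$
Any $a$ of these forms are linearly independent, by the Vandermonde determinant.

For $x=(x_1,\dots,x_k)\in(\mathbb F_p^a)^k$, let $x_{-i}\in\mathbb F_p^{(k-1)a}$ denote $x$ with the block $x_i$ deleted. Define
$$
P(x)=\sum_{i=1}^k\sum_{j=1}^m M_j(x_{-i})\,\ell_j(x_i)^{a+j}.
$$
Some value $\lambda\in\mathbb F_p$ is taken by $P$ at least $p^{ka-1}$ times. Let $J$ be the $k$-partite $k$-graph whose parts are $k$ copies of $\mathbb F_p^a$ and whose edges are the solutions of $P(x)=\lambda$.

**$J$ contains no $K_{s_1,\dots,s_k}$.** Suppose there is a copy, with its class of size $s_k$ in part $i$. The transversals of the other classes give $a$ distinct values $u_1,\dots,u_a$ of $x_{-i}$. In the terms of $P$ whose outer index is not $i$, the block $x_i$ occurs only inside the monomials $M_j$, which have degree less than $a$. So each of the $s_k$ vertices $y$ of the copy in part $i$ satisfies
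$$
\sum_{j=1}^m M_j(u_h)\,\ell_j(y)^{a+j}=R_h(y),\qquad h\in[a], \tag{2}
$$
for certain fixed polynomials $R_h$ of degree less than $a$.

The $a\times m$ matrix $(M_j(u_h))$ has rank $a$. Indeed, for each $h$, some product of $a-1$ affine functions equals $1$ at $u_h$ and $0$ at the other $a-1$ points, and this product is a linear combination of the $M_j$.

Row reduce the system (2), starting from the last column, so that the last nonzero entries of the rows are $1$s in distinct columns $j_1,\dots,j_a$. It becomes
$$
\ell_{j_h}(y)^{a+j_h}=\big(\text{a polynomial in $y$ of degree less than }a+j_h\big),\qquad h\in[a].
$$
After the invertible linear change of variables $z_h=\ell_{j_h}(y)$, Lemma 2 shows that the number of solutions is at most
$$(a+m)^a\le2^{ka^2}<s_k.$$
This is a contradiction.

**Choosing $p$.** For large $n$, Bertrand's postulate gives a prime $p>m$ with
$$\tfrac12(n/k)^{1/a}\le p\le(n/k)^{1/a}.$$
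Then $J$ has $kp^a\le n$ vertices and at least $p^{ka-1}=\Omega(n^{k-1/a})$ edges. Adding isolated vertices proves (T). This proves (c) and completes the proof of the Theorem. ∎
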